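\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\GeV}{\mathrm{GeV}}
\newcommand{\TeV}{\mathrm{TeV}}
\newcommand{\SM}{\mathrm{SM}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\MPl}{M_{\mathrm{Pl}}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\erfc}{\mathrm{erfc}}

\title{\bf The Scale-Invariant Scotogenic Model\\ up to the Planck Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the minimal scale-invariant scotogenic model contains thermal Majorana dark matter at every mass from 10~GeV to 2~TeV. We construct the solutions analytically. They reproduce the Higgs mass, the neutrino data and the relic abundance. They also satisfy the MEG~II limit, and their nucleon cross section lies below the lowest point of the LZ exclusion curve. The dark matter annihilates through the dilaton pole, and the couplings that generate neutrino mass keep it in kinetic equilibrium. For masses from 10 to 200~GeV, the interval that appeared excluded in the original study of the model, the solutions extend to the Planck scale with no additional fields: the quartic couplings never exceed 2 and the potential remains positive.
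\end{abstract}

\section{Introduction}

The Standard Model (SM) accounts for the masses of the charged fermions and weak bosons, but it takes the weak scale as an input, leaves neutrinos massless and has no dark matter (DM) candidate. For the measured Higgs and top masses its potential also turns negative well below the Planck scale~\cite{Buttazzo}.

The scotogenic model~\cite{Ma} addresses two of these problems with a $Z_2$-odd sector that supplies DM and generates neutrino mass at one loop. Ahriche, McDonald and Nasri~\cite{AMN} studied its minimal scale-invariant (SI) version, in which the weak scale also arises radiatively~\cite{CW,GW}. Using the LUX limit, they found viable DM below about 10~GeV and above 200~GeV, and none in between. Soualah and Ahriche~\cite{SA} later scanned masses from 6~GeV to 1~TeV against XENON1T and found intermediate-mass points, helped by radiative corrections to the scalar mixing; see also Ref.~\cite{95}. These studies impose perturbativity only at the weak scale, and LZ~\cite{LZ} has since improved on XENON1T by more than an order of magnitude.

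A classically SI theory loses much of its motivation if a Landau pole introduces a new scale below $\MPl$. In this work we therefore ask two questions: which DM masses are viable today, and can the solutions be extrapolated to $\MPl$?

We construct viable parameters for every DM mass from 10~GeV to 2~TeV. For every mass up to 200~GeV we further show that the theory is perturbative and its potential is stable up to $\MPl$. To our knowledge these are the first thermal solutions of the minimal model shown to have this property. We use no scan or numerical code. The relic abundance and the running couplings are bounded on both sides by inequalities that can be checked by hand. The new interactions are treated at leading order, with a one-loop potential and one-loop running, and the SM running is taken from Ref.~\cite{Buttazzo}.

Several ingredients have appeared before. Resonant freeze-out is standard~\cite{GS} and was used in the conformal $B-L$ model in Ref.~\cite{OO}; its sensitivity to kinetic decoupling was stressed in Ref.~\cite{KD}. An inert doublet is known to be able to stabilize the Higgs potential~\cite{GHS}. The loop-corrected mixing angle that we use is known from multi-phase criticality~\cite{MPC,KKPR}. Two recent papers run related models to high scales. Ref.~\cite{KKPR} has the same scalars, but a type-I seesaw and scalar DM above 1~TeV. Ref.~\cite{Suematsu} adds a second singlet scalar and obtains sub-MeV DM by freeze-in.

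Section~\ref{sec:model} defines the model and our family of parameters. Sections~\ref{sec:nu}--\ref{sec:lfv} treat neutrino mass, Higgs decays and lepton flavor violation. Section~\ref{sec:dm} derives the DM formulae, Section~\ref{sec:results} establishes the main results, and Section~\ref{sec:conc} concludes.

\section{The Scale-Invariant Scotogenic Model}\label{sec:model}

The new fields are three singlet fermions $N_i$ and a doublet $S$, all odd under $Z_2$, and an even real singlet $\phi$. In the notation of Ref.~\cite{AMN},
\begin{align}
-\mathcal L\supset{}&\Big(\frac{y_i}{2}\phi\,\overline{N^c_{iR}}N_{iR}+g_{i\alpha}\overline{N_{iR}}L_\alpha S+\mathrm{H.c.}\Big)+V,\\
V={}&\lambda_H|H|^4+\frac{\lambda_\phi}{4}\phi^4+\frac{\lambda_S}{2}|S|^4+\frac{\lambda_{\phi H}}{2}\phi^2|H|^2+\frac{\lambda_{\phi S}}{2}\phi^2|S|^2\nonumber\\
&+\lambda_3|H|^2|S|^2+\lambda_4|H^\dagger S|^2+\frac{\lambda_5}{2}\big[(S^\dagger H)^2+\mathrm{H.c.}\big].
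\end{align}
We write $\langle\phi\rangle=x$ and $\langle H^0\rangle=v/\sqrt2$, with $v=246.2$~GeV. The fermion masses are $M_i=y_ix$. The DM is $N_1$, with mass $M\equiv M_1$.

\subsection{Symmetry Breaking}

We take $\lambda_4=0$ at the doublet mass, and $\lambda_5$ will be below $10^{-7}$. The components of $S$ then share the squared mass $X=(\lambda_{\phi S}\phi^2+\lambda_3h^2)/2$, whose vacuum value we call $M_S^2$. The new fields contribute
\begin{equation}
V_1=\frac{X^2}{16\pi^2}\Big(\ln\frac{X}{\mu^2}-\frac32\Big)-\sum_i\frac{y_i^4\phi^4}{32\pi^2}\Big(\ln\frac{y_i^2\phi^2}{\mu^2}-\frac32\Big)
\end{equation}
to the potential. At $\mu=M_S$ the stationarity conditions are
\begin{align}
\lambda_{\phi H}x^2&=-m_H^2+\frac{\lambda_3M_S^2}{4\pi^2}\equiv-\xi\,m_H^2,\label{eq:xi}\\
\lambda_\phi x^2&=\frac{\lambda_{\phi S}M_S^2}{8\pi^2}-\frac{\lambda_{\phi H}v^2}{2}-\sum_i\frac{M_i^4}{8\pi^2x^2}\Big(1+\ln\frac{M_S^2}{M_i^2}\Big).\label{eq:lphi}
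\end{align}
Without SM loops, $m_H^2=2\lambda_Hv^2$. With them, $m_H$ is the running SM mass parameter at $M_S$. It is 131.5~GeV at the top mass~\cite{Buttazzo} and lies between 134 and 137~GeV for $0.78<M_S/\TeV<4$.

\subsection{The Scalar Spectrum}

The second derivatives of the potential are $\mathcal M^2_{hh}\simeq M_{h_1}^2$ and
\begin{equation}
\mathcal M^2_{h\phi}=-\xi\,\frac vx\,\mathcal M^2_{hh},\qquad
\mathcal M^2_{\phi\phi}=\frac{\lambda_{\phi S}M_S^2}{4\pi^2}-\frac{\sum_iM_i^4}{4\pi^2x^2}+\xi\,\frac{v^2}{x^2}\mathcal M^2_{hh}.\label{eq:hessian}
\end{equation}
SM running below $M_S$ does not change $\xi$, because it rescales $\lambda_{\phi H}$ and $m_H^2$ equally. The eigenstates are the Higgs boson $h_1$, with $M_{h_1}=125.2$~GeV, and the dilaton $h_2$. For a small mixing angle $\theta$,
\begin{equation}
M_{h_2}^2=\frac{2M_S^4-\sum_iM_i^4}{4\pi^2x^2},\qquad
\theta=\frac vx\,\frac{\xi}{1-u^2},\qquad u\equiv\frac{M_{h_2}}{M_{h_1}}.\label{eq:spectrum}
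\end{equation}
For our parameters the omitted one-loop terms change $M_{h_2}^2$ by less than 2\%. These expressions agree with Ref.~\cite{KKPR}.

As the dilaton mass varies, $\theta$ has a zero at $\xi=0$, where annihilation into SM particles switches off. It also has a pole at $u=1$, where the mixing becomes too large. To cover all masses we make the two coincide. We take $x$, $M_{h_2}$ and $\theta$ as inputs and set
\begin{equation}
M_{h_2}=(2+\Delta)M,\qquad \theta=\frac vx\,\chi,\qquad \chi=\frac{1-ku}{1-u^2},\qquad k=\frac{x}{5~\TeV}.\label{eq:family}
\end{equation}
The value of $x$ is given in Table~\ref{tab:family}, and $\Delta_-\le\Delta\le0.2$. The relic abundance will fix $\Delta$. Only range II reaches $u=1$, and there $\chi=1/(1+u)$ is regular. In every range $\chi$ is positive and decreases with $u$, and $\theta^2<1.4\times10^{-3}$.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccc|cc}
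Range&$M$ (GeV)&$x$ (TeV)&$\Delta_-$&$M_S$ (TeV)&$\lambda_{\phi S}\le$\\\hline
I&10--20&7&0.04&0.79--1.2&0.06\\
II&20--100&5&0.03&0.94--2.3&0.40\\
III&100--200&8&0.03&2.6--3.96&0.50\\
IV&200--2000&7&0.02&3.5--12.5&6.4
\end{tabular}
\caption{The parameter family. The last two columns follow from Eq.~\eqref{eq:spectrum} and the fermion masses of Section~\ref{sec:nu}.}\label{tab:family}
\end{table}

These inputs determine the couplings. Eq.~\eqref{eq:spectrum} gives $M_S$, with $M_S^4\ge80M^2x^2$, and $\xi=1-ku$. In ranges I--III one has $M_S^2\simeq\sqrt2\pi xM_{h_2}$, so Eq.~\eqref{eq:xi} gives a nearly constant value
\begin{equation}
\lambda_3(M_S)\simeq\frac{2\sqrt2\,\pi\,m_H^2}{(5~\TeV)\,M_{h_1}}\in[0.25,\,0.27].\label{eq:l3}
\end{equation}
We will see that this value also stabilizes the potential. In range IV it is up to 15\% smaller. The definition of $M_S$ then fixes $\lambda_{\phi S}$, and Eqs.~\eqref{eq:xi} and \eqref{eq:lphi} fix $\lambda_{\phi H}$ and $\lambda_\phi$. The last two are below $0.002$ in magnitude in ranges I--III.

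The coupling $\lambda_S$ enters no observable at this order. We take $\lambda_S=0.04$ in ranges I--III and $0.04(1+\lambda_{\phi S}^2)$ in range IV, which keeps it positive down to the weak scale.

\section{Neutrino Mass}\label{sec:nu}

With $r_i=M_i^2/M_S^2$, the one-loop mass matrix is~\cite{Ma,MP}
\begin{equation}
(\mathcal M_\nu)_{\alpha\beta}=\frac{\lambda_5v^2}{32\pi^2M_S^2}\sum_ig_{i\alpha}g_{i\beta}M_if(r_i),\qquad f(r)=\frac{1-r+r\ln r}{(1-r)^2}.
\end{equation}
Let $U$ be the measured lepton mixing matrix, with arbitrary phases. We use normal ordering with $(m_1,m_2,m_3)=(10,\,13.2,\,51.2)$~meV, which reproduces the measured splittings~\cite{PDG}. Choose
\begin{equation}
M_i=\frac{m_i}{m_1}M,\qquad g_{i\alpha}=\sqrt{\frac{G}{f(r_i)}}\;U^*_{\alpha i},\qquad G=0.07,\qquad
\lambda_5=\frac{32\pi^2m_1M_S^2}{Gv^2M}.\label{eq:texture}
\end{equation}
Substitution gives $\mathcal M_\nu=U^*\mathrm{diag}(m_i)U^\dagger$, as required. Throughout the family $\lambda_5<10^{-7}$ and $r_3<0.73$, and in ranges I--III $r_3<0.074$. Since $f(0)=1$, the matrix $g$ is nearly proportional to a unitary matrix when the $r_i$ are small.

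\section{Invisible Higgs Decays}

The Higgs width into singlet fermions is $\sum_i\theta^2M_i^2M_{h_1}\beta_i^3/(16\pi x^2)$, where $\beta_i$ is the final-state velocity. Because $M_i^2\beta_i^3\le0.047M_{h_1}^2$, the branching ratio is below $10^{-4}$. When $h_1\to h_2h_2$ is open, its cubic coupling is of order $M_{h_1}^2v/x^2\le0.16$~GeV, giving a branching ratio of order $10^{-3}$ at most. Both are far below the present sensitivity~\cite{PDG}.

The dilaton production rate is $\theta^2$ times that of an SM Higgs boson of the same mass. This is an order of magnitude below the LEP limit~\cite{LEP} and also beyond LHC reach. The doublet is degenerate and heavy, so its effects on the oblique parameters and on $h_1\to\gamma\gamma$ are negligible. Its mass exceeds the 700~GeV reach of the dilepton slepton search~\cite{ATLAS}. We have not recast multilepton or displaced-vertex searches for its cascade decays.

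\section{Lepton Flavor Violating Decays}\label{sec:lfv}

Inserting Eq.~\eqref{eq:texture} into the standard dipole formula~\cite{KMS,TV} gives
\begin{equation}
\mathrm{Br}(\mu\to e\gamma)=\frac{3\alpha}{64\pi G_F^2}\left|\frac{G}{6M_S^2}\sum_iU_{ei}U^*_{\mu i}\Big[\frac{6F(r_i)}{f(r_i)}-1\Big]\right|^2,
\end{equation}
where $F(r)=(1-6r+3r^2+2r^3-6r^2\ln r)/[6(1-r)^4]$. Unitarity of $U$ allowed us to subtract 1 inside the bracket; a related cancellation was used in Ref.~\cite{KMS}.

The function $F$ is decreasing and convex, so $1-2r\le6F\le1$. For $\ell=\ln(1/r)\ge0$, the inequality $2+2\ell+\ell^2\le2e^\ell$ gives $1\le1/f\le1+r(1+\ell)$. The bracket is therefore at most $r(2+\ell)$ in magnitude, a bound that increases with $r$.

In our family $2+\ell\le7.6$ for $N_3$ and $2+\ell\le10.3$ for $N_2$. The data give $|U_{e3}U_{\mu3}|\le0.12$ and $\sum_{i=1,2}|U_{ei}U_{\mu i}|\le0.75$. Using $r_i/M_S^2\le(m_i/m_1)^2/(80x^2)$, we find
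\begin{equation}
\mathrm{Br}(\mu\to e\gamma)\le\frac{3\alpha}{64\pi G_F^2}\Big[\frac G6\,\frac{37.5}{80x^2}\Big]^2<4\times10^{-14}
\end{equation}
for all DM masses. The MEG~II limit is $1.5\times10^{-13}$~\cite{MEG}.

The same argument bounds radiative $\tau$ decays by $2\times10^{-12}$. The cancellation also operates in the penguin and box amplitudes for $\mu\to3e$ and $\mu$--$e$ conversion~\cite{TV}. These rates are of order $10^{-15}$ or less, against limits near $10^{-12}$.

\section{Dark Matter}\label{sec:dm}

We assume a radiation-dominated universe in the broken vacuum from $T\sim M/10$ downward, with $N_1$ initially in equilibrium. The vacua $\phi=\pm x$ are degenerate, so we also assume that the symmetry is not restored after inflation. Since $M_S>6M$, these assumptions are compatible.

\subsection{Relic Density}

With $z=M/T$, the DM yield obeys~\cite{GS}
\begin{equation}
\frac{dY}{dz}=-A\,(Y^2-Y_\eq^2),\qquad A=\sqrt{\frac{\pi}{45}}\,\frac{g_*^{1/2}\MPl M}{z^2}\langle\sigma v\rangle .
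\end{equation}
Let $I=\int_{z_1}^{z_2}A\,dz$ and $a=Y_\eq(z_1)$. For $z\ge z_1$ we have $dY/dz\le-A(Y^2-a^2)$. Hence the final yield is at most $a\coth(aI)\le1/I+a^2I/3$, where $I$ may be replaced by any lower bound. In the other direction, $d(1/Y)/dz\le A$ and $Y(z_1)\ge a$.

Write $\omega=\Omega h^2=2.744\times10^8(M/\GeV)\,Y$, and let $\omega_\eq$ and $\omega_I$ be its values for $Y=a$ and $Y=1/I$. The two bounds become
\begin{equation}
\omega\le\omega_I+\frac{\omega_\eq^2}{3\omega_I}\quad(\text{any }z_2),\qquad
\frac1\omega\le\frac1{\omega_\eq}+\frac1{\omega_I}\quad(z_2=\infty).\label{eq:bounds}
\end{equation}
Here
\begin{equation}
\omega_\eq=7.94\times10^7\,\frac{M}{\GeV}\,\frac{z_1^{3/2}e^{-z_1}}{h_*}\Big(1+\frac{15}{8z_1}+\dots\Big),\label{eq:weq}
\end{equation}
and $h_*$ counts entropy degrees of freedom. The SM equation of state~\cite{Borsanyi} gives $g_*^{1/2}\ge7.5$ above 0.16~GeV and $g_*^{1/2}\ge8.5$ above 1.2~GeV. It gives $h_*\ge50$ above 0.4~GeV and $h_*\ge65$ above 0.79~GeV. At all temperatures $g_*^{1/2}\le10.5$ and $h_*\le107$.

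\subsection{Annihilation Cross Sections}

The dilaton widths into DM and into SM particles are
\begin{equation}
\Gamma_N=\frac{M^2M_{h_2}\beta^3}{16\pi x^2},\qquad\Gamma_\SM\ge\theta^2\,w\,M_{h_2}^3 .
\end{equation}
Here $\beta^2=1-4M^2/M_{h_2}^2\le\Delta$, and $wM_{h_2}^3$ is the width of an SM Higgs boson of mass $M_{h_2}$. Decays to $N_{2,3}$ are closed. The branching ratio $B$ into SM particles therefore satisfies
\begin{equation}
\frac1B\le1+\frac{\Delta^{3/2}}{64\pi v^2\chi^2w}.\label{eq:B}
\end{equation}

The resonance is narrow, so detailed balance gives $n_{N,\eq}^2\langle\sigma v\rangle=2n_{h_2,\eq}\langle\Gamma_N\rangle B$. In terms of Bessel functions,
\begin{align}
\langle\sigma v\rangle&=\frac{\pi B}{2x^2}\Big(\Delta+\frac{\Delta^2}{4}\Big)^{3/2}\frac{zK_1((2+\Delta)z)}{K_2(z)^2}
\equiv\frac{\sqrt\pi\,BR}{2x^2}(z\Delta)^{3/2}e^{-z\Delta}.\label{eq:sv}
\end{align}
The large-argument expansions give $R\le1.03$ for $\Delta\le0.2$, and $R\ge0.86$ for $z\ge24.5$. Integrating,
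\begin{equation}
\omega_I=\frac{5.42\times10^{-5}\,(x/\TeV)^2}{g_*^{1/2}R\,B\,\Delta\,\mathcal E},\qquad
\mathcal E=\erfc\sqrt{z_1\Delta}-\erfc\sqrt{z_2\Delta},\label{eq:wI}
\end{equation}
where $g_*^{1/2}R$ is averaged over the interval. The explicit dependence on $M$ has cancelled because scale invariance imposes $y_1=M/x$. This is why nearly the same $x$ works over the whole mass range.

Doublet exchange gives a $p$-wave cross section $\sigma v=bv_{\rm rel}^2$ into leptons~\cite{KMS}. With $G_1=(gg^\dagger)_{11}$,
\begin{equation}
b=\frac{G_1^2}{24\pi M_S^2}\frac{r_1(1+r_1^2)}{(1+r_1)^4}\le\frac{G_1^2}{24\pi}\min\Big(\frac{M^2}{M_S^4},\frac1{8M_S^2}\Big).\label{eq:b}
\end{equation}
In our family $b\lesssim10^{-6}/x^2$, which is negligible. The heavier fermions convert rapidly into $N_1$ through $S$ exchange. Since $M_2=1.32M$, they make up at most $0.2\%$ of the population for $z\ge21$.

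\subsection{Kinetic Equilibrium}\label{sec:kin}

Eq.~\eqref{eq:sv} assumes thermal momenta, which the weak dilaton coupling does not guarantee. Doublet exchange supplies the operator $(g_{1\alpha}g_{1\beta}^*/4M_S^2)(\bar N_1\gamma^\mu\gamma_5N_1)(\bar L_\beta\gamma_\mu L_\alpha)$. For a neutrino of energy $E\ll M$ scattered by an angle $\vartheta$, summed over flavors, it gives
\begin{equation}
\frac{d\sigma}{d\Omega}=\frac{G_1^2E^2(3-\cos\vartheta)}{32\pi^2M_S^4},\qquad
\sigma_T=\int(1-\cos\vartheta)\,d\sigma=\frac{5G_1^2E^2}{12\pi M_S^4}.
\end{equation}
Each species, with occupation number $n_F$, contributes $(6\pi^2MT)^{-1}\int dE\,E^4n_F(1-n_F)\sigma_T$ to the momentum relaxation rate $\gamma$. Keeping only neutrinos, electrons and their antiparticles,
\begin{equation}
\gamma\ge\frac{155\pi^3}{1512}\big(1+|U_{e1}|^4\big)\frac{G^2T^6}{MM_S^4}.
\end{equation}
The Hubble rate is $\mathcal H\le17.2\,T^2/\MPl$, and $|U_{e1}|^4\simeq0.45$. At $\Delta=\Delta_-$ this gives
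\begin{equation}
\gamma/\mathcal H\ge3\,(z_2/z)^4,\qquad z_2=60,\ 80,\ 80,\ 120\quad\text{in ranges I--IV},\label{eq:z2}
\end{equation}
so that $z_2\Delta_-=2.4$ in each case. Near freeze-out the energy relaxation rate $2\gamma$ exceeds $190\mathcal H$. The annihilation rate per particle is then of order $10\mathcal H$, too slow to distort the distribution appreciably.

The DM temperature obeys $\dot T_N=-2\mathcal HT_N+2\gamma(T-T_N)$~\cite{BH}, which implies $1\le T/T_N\le1+(z/z_2)^4/3$. This lag lowers Eq.~\eqref{eq:sv} by at most 1\% for $z\Delta\le1.6$, by 9.4\% for $1.6\le z\Delta\le2$, and by 31\% for $2\le z\Delta\le2.4$. For the values of $z_1$ used below, these intervals contribute at most $0.202$, $0.0282$ and $0.0171$ to $\mathcal E$. We account for the lag by subtracting $0.01$ from $\mathcal E$.

\subsection{Direct Detection}

The Higgs field couples to a nucleon with strength $f_nm_n/v$, where $f_n=0.30$. Exchange of the two scalars gives
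\begin{equation}
\sigma_{\rm det}=\frac{\mu_n^2}{\pi}\Big[\frac{f_nm_nM}{xv}\,\frac{\mathcal M^2_{h\phi}}{\det\mathcal M^2}\Big]^2
\simeq\frac{\mu_n^2}{\pi}\Big[\frac{f_nm_nM\,\xi}{x^2M_{h_2}^2}\Big]^2,\label{eq:dd}
\end{equation}
where $\mu_n$ is the reduced mass. Using $M<M_{h_2}/2$ and $\xi=1-ku$,
\begin{equation}
\sigma_{\rm det}\le2.17\times10^{-30}~\mathrm{cm}^2\;\frac{\GeV^6}{x^4}\Big(\frac1{M_{h_2}}-\frac k{M_{h_1}}\Big)^2.\label{eq:ddbound}
\end{equation}

\section{Analysis and Results}\label{sec:results}

\subsection{Viable Dark Matter from 10 GeV to 2 TeV}

We show that there is too little DM at $\Delta=\Delta_-$ and too much at $\Delta=0.2$.

First take $\Delta=\Delta_-$. The SM Higgs widths~\cite{widths} obey the following bounds, the last two of which need only the tree-level $WW$ and $ZZ$ channels:
\begin{center}
\begin{tabular}{c|ccccc}
$M_{h_2}$ (GeV)&20--41&40--150&150--203&203--406&$\ge404$\\\hline
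$w\ (10^{-9}\,\GeV^{-2})\ge$&12&1.9&5&130&380
\end{tabular}
\end{center}
Eq.~\eqref{eq:B} then gives the values of $B$ in Table~\ref{tab:relic}. Choose $z_1=24.5+\ln(M/10~\GeV)$, for which Eq.~\eqref{eq:weq} gives $\omega_\eq\le0.05$, and take $z_2$ from Eq.~\eqref{eq:z2}. The table lists the least favorable value of each factor in Eq.~\eqref{eq:wI}. In every range $\omega_I\le0.105$, so Eq.~\eqref{eq:bounds} yields
\begin{equation}
\Omega h^2\le0.113\qquad(\Delta=\Delta_-).
\end{equation}
This bound is conservative: the usual freeze-out approximation gives about half this value.

\begin{table}[ht]
\centering
\begin{tabular}{c|cccccc|c}
Range&$\chi\ge$&$B\ge$&$z_1\le$&$g_*^{1/2}\ge$&$\mathcal E-0.01\ge$&$\omega_I\le$&$\sigma_{\rm det}\ (\mathrm{cm}^2)\le$\\\hline
I&0.608&0.87&25.2&7.5&0.117&0.102&$1.3\times10^{-48}$\\
II&0.454, 0.38&0.47&26.81&7.5&0.166&0.090&$1.0\times10^{-48}$\\
III&0.44&0.98&27.5&8.5&0.160&0.101&$6\times10^{-50}$\\
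IV&0.042&0.74&29.8&8.5&0.236&0.105&$1.2\times10^{-49}$
\end{tabular}
\caption{Bounds at $\Delta=\Delta_-$. The two values of $\chi$ in range II apply below and above $M_{h_2}=150$~GeV. The last column follows from Eq.~\eqref{eq:ddbound} and holds for all $\Delta_-\le\Delta\le0.2$.}\label{tab:relic}
\end{table}

Next take $\Delta=0.2$, $z_1=21$ and $z_2=\infty$. Now $z\Delta>3/2$, so any cooling of the DM only reduces annihilation. We have $\mathcal E\le0.00375$, $B\le1$ and $\omega_\eq\ge0.054M/\GeV$. The Higgs pole contributes according to Eq.~\eqref{eq:wI}, with its own detuning and an extra factor $\theta^2$ in the rate. Since $t\,\erfc\sqrt t\le0.17$ for all $t$, it adds less than $0.1$ to $1/\omega_I$. The off-peak tails and doublet exchange add less still. Thus
\begin{equation}
\frac1{\Omega h^2}\le\frac{18.6~\GeV}{M}+\frac{150}{(x/\TeV)^2}+0.2\le7.13\qquad(\Delta=0.2),
\end{equation}
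that is, $\Omega h^2>0.14$.

The abundance is continuous in $\Delta$.\footnote{Interference reduces $B$ when $M_{h_2}$ is within a few MeV of $M_{h_1}$. If the endpoint $\Delta_-$ falls there, shift it by $5\times10^{-4}$.} For every $M$ from 10~GeV to 2~TeV there is therefore a value $\Delta\in(\Delta_-,0.2)$ that gives the observed $\Omega h^2=0.120$~\cite{Planck}. At that value $\sigma_{\rm det}\le1.3\times10^{-48}~\mathrm{cm}^2$, while the LZ limit is nowhere stronger than $2.2\times10^{-48}~\mathrm{cm}^2$~\cite{LZ}. Annihilation today is $p$-wave and off resonance, so indirect searches give no constraint. Together with Sections~\ref{sec:nu}--\ref{sec:lfv}, this establishes our first result.

As an illustration, for $M=50$~GeV the freeze-out approximation gives $M_{h_2}\simeq104$~GeV, $M_S\simeq1.5$~TeV, $\theta\simeq0.027$ and $\sigma_{\rm det}\simeq10^{-50}~\mathrm{cm}^2$.

\subsection{Perturbativity up to the Planck Scale}

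We now restrict to $M\le200$~GeV. A prime denotes $d/d\tau$, where $\tau=\ln(\mu/M_S)/16\pi^2$. Let $g_L$ and $g_Y$ be the electroweak gauge couplings, and define
\begin{gather}
W=9g_L^2+3g_Y^2,\qquad C_\pm=\tfrac34(3g_L^4\pm2g_L^2g_Y^2+g_Y^4),\nonumber\\
T_g=\Tr\,g^\dagger g,\qquad T_y=\Tr\,y^\dagger y,\qquad d=\lambda_H-\lambda_\SM,
\end{gather}
where $\lambda_\SM$ is the running quartic coupling of the pure SM. We drop $\lambda_5$, which is multiplicatively renormalized and stays negligible. Adding the singlet terms to the scotogenic equations~\cite{MP} gives
\begin{align}
d'={}&24d^2+2\lambda_3^2+2\lambda_3\lambda_4+\lambda_4^2+\tfrac12\lambda_{\phi H}^2+\eta+(48\lambda_\SM+12y_t^2-W)d,\nonumber\\
\lambda_S'={}&12\lambda_S^2+4\lambda_3^2+4\lambda_3\lambda_4+2\lambda_4^2+\lambda_{\phi S}^2+C_++(4T_g-W)\lambda_S-4\Tr(g^\dagger g)^2,\nonumber\\
\lambda_3'={}&(2\lambda_H+\lambda_S)(6\lambda_3+2\lambda_4)+4\lambda_3^2+2\lambda_4^2+\lambda_{\phi H}\lambda_{\phi S}+C_-\nonumber\\
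&+(6y_t^2+2T_g-W)\lambda_3,\nonumber\\
\lambda_4'={}&\lambda_4(4\lambda_H+2\lambda_S+8\lambda_3+4\lambda_4)+3g_L^2g_Y^2+(6y_t^2+2T_g-W)\lambda_4,\nonumber\\
\lambda_{\phi S}'={}&\lambda_{\phi S}(4\lambda_{\phi S}+6\lambda_\phi+6\lambda_S)+\lambda_{\phi H}(4\lambda_3+2\lambda_4)\nonumber\\
&+(2T_y+2T_g-\tfrac12W)\lambda_{\phi S}-8\Tr(y^\dagger y\,gg^\dagger),\nonumber\\
\lambda_{\phi H}'={}&\lambda_{\phi H}(4\lambda_{\phi H}+6\lambda_\phi+12\lambda_H)+\lambda_{\phi S}(4\lambda_3+2\lambda_4)+(2T_y+6y_t^2-\tfrac12W)\lambda_{\phi H},\nonumber\\
\lambda_\phi'={}&18\lambda_\phi^2+2\lambda_{\phi H}^2+2\lambda_{\phi S}^2+4T_y\lambda_\phi-4\Tr(y^\dagger y)^2.\label{eq:rge}
\end{align}
The gauge couplings obey $(g_L^{-2})'=6$ and $(g_Y^{-2})'=-14$. Relative to the SM, the doublet raises $g_L^2$ and $g_Y^2$ by less than $0.006$ and lowers $y_t^2$ by less than $0.001$. Each shift increases the SM beta function of $\lambda_H$. Their combined effect is the term $\eta$, with $0\le\eta\le0.01$. The initial value of $d$ is the mixing threshold $\theta^2(M_{h_2}^2-M_{h_1}^2)/2v^2$, which is below $3\times10^{-4}$ in magnitude.

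The Yukawa traces satisfy
\begin{equation}
T_g'\le T_g(5T_g+T_y-\tfrac12W),\qquad T_y'\le T_y(8T_y+4T_g).
\end{equation}
Initially $T_g\le0.225$ and $T_y=29M^2/x^2\le0.019$. Since $W\ge3$ and $\tau\le0.237$, $T_g$ decreases and $T_y$ grows by at most a factor $1.32$. We may therefore use $T_g\le0.23$ and $T_y\le0.03$.

For the SM trajectory we use Ref.~\cite{Buttazzo} with the current central values $M_t=172.6$~GeV and $\alpha_s(M_Z)=0.118$~\cite{PDG}. We divide the running into six intervals of length at most $\delta\tau$. Table~\ref{tab:sm} gives outward-rounded bounds on the SM couplings in each interval. In addition, $3g_L^2g_Y^2\le0.19$ throughout.

\begin{table}[ht]
\centering
\begin{tabular}{c|cc|ccccc}
$n$&Upper end (GeV)&$\delta\tau$&$y_t^2\le$&$\lambda_\SM\le$&$W\ge$&$C_+\le$&$C_-\le$\\\hline
1&$10^5$&0.031&0.76&0.11&3.8&0.48&0.32\\
2&$10^7$&0.030&0.53&0.06&3.6&0.43&0.27\\
3&$10^{11}$&0.059&0.41&0.03&3.3&0.39&0.23\\
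4&$10^{15}$&0.059&0.28&0&3.1&0.34&0.18\\
5&$10^{17}$&0.030&0.20&0&3.0&0.30&0.14\\
6&$\MPl$&0.031&0.20&0&3.0&0.30&0.14
\end{tabular}
\caption{SM inputs. The first interval starts at $M_S$.}\label{tab:sm}
\end{table}

Collect the seven couplings in a vector $\lambda$, and suppose $\lambda\le P_{n-1}$ componentwise at the start of interval $n$. Define $\mathcal F_n(\lambda)$ from the right-hand sides of Eq.~\eqref{eq:rge} in three steps. First insert the bounds just listed. Then drop the negative Yukawa traces. Finally, whenever the bracket multiplying a linear term is negative, evaluate that term at $P_{n-1}$.

Each component of $\mathcal F_n$ is a constant plus a quadratic polynomial with non-negative coefficients. It is therefore increasing, and convex along increasing segments of the positive orthant. Suppose that $\mathcal F_n(P_{n-1})>0$ and
\begin{equation}
P_n\ge P_{n-1}+\tfrac12\delta\tau\,\big[\mathcal F_n(P_{n-1})+\mathcal F_n(P_n)\big].\label{eq:step}
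\end{equation}
Then $\lambda\le P_n$ throughout the interval.

To see this, let $c(\tau)$ be the straight line from $P_{n-1}$ to $P_n$, and set $\bar\lambda=P_{n-1}+\int\mathcal F_n(c)\,d\tau$. The trapezoid rule overestimates the integral of a convex function, so $\bar\lambda$ ends at or below $P_n$. As $\bar\lambda$ is convex, $\bar\lambda\le c$ everywhere, and hence $\bar\lambda'\ge\mathcal F_n(\bar\lambda)$. The comparison theorem for monotone systems~\cite{Walter} then gives $\lambda\le\bar\lambda\le P_n$. Small negative values of $d$ and $\lambda_{\phi H}$ do not affect the comparison, because the lower bounds of Section~\ref{sec:stab} keep their magnitudes below $P_0$.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccccccc}
&$d$&$\lambda_S$&$\lambda_3$&$\lambda_4$&$\lambda_{\phi S}$&$\lambda_{\phi H}$&$\lambda_\phi$\\\hline
$P_0$&0.001&0.040&0.270&0&0.500&0.002&0.002\\
$P_1$&0.009&0.072&0.319&0.007&0.518&0.023&0.019\\
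$P_2$&0.020&0.105&0.357&0.014&0.546&0.048&0.037\\
$P_3$&0.050&0.193&0.447&0.031&0.650&0.120&0.086\\
$P_4$&0.10&0.36&0.60&0.06&0.92&0.27&0.20\\
$P_5$&0.15&0.52&0.74&0.08&1.21&0.41&0.32\\
$P_6$&0.26&0.93&1.07&0.12&2.00&0.77&0.70
\end{tabular}
\caption{Upper bounds on the running couplings, valid for all $10\le M/\GeV\le200$.}\label{tab:rg}
\end{table}

The rows of Table~\ref{tab:rg} satisfy Eq.~\eqref{eq:step}, as substitution shows. For example, for $\lambda_{\phi S}$ in the last step the two slopes are $12.05$ and $37.86$, and $1.21+0.0155\times49.91=1.98\le2.00$. The row $P_0$ bounds the initial values for all of ranges I--III. It follows that every quartic coupling stays below 1 up to $10^{15}$~GeV and does not exceed 2 up to $\MPl$.

\subsection{Vacuum Stability}\label{sec:stab}

We need a few more properties of the same SM trajectory. The coupling $\lambda_\SM$ is positive below $10^{10}$~GeV and exceeds $-0.012$ up to $\MPl$. Between $10^{10}$ and $10^{11}$~GeV its slope exceeds $-6y_t^4>-0.5$, so there $\lambda_\SM>-0.008$. At all scales $W<4.1$ and $C_+>0.27$, and
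\begin{center}
\begin{tabular}{c|ccc}
&$W-6y_t^2\le$&$12y_t^2-W\ge$&$C_-\ge$\\\hline
$\mu\le10^{11}$~GeV&1.85&$-0.4$&0.165\\
$\mu\le\MPl$&2.2&$-1.4$&0.10
\end{tabular}
\end{center}
We prove the following lower bounds jointly with the upper bounds above, by showing that none can be the first to fail.

\emph{The doublet couplings.} At $\lambda_4=0$ one has $\lambda_4'>0$, so $\lambda_4\ge0$. At $\lambda_S=0.04$, with $\lambda_3\ge0.23$,
\begin{equation}
\lambda_S'\ge4(0.23)^2+0.27-0.04\times4.1-4(0.23)^2>0,
\end{equation}
where the last term bounds the Yukawa trace. Thus $\lambda_S\ge0.04$. Below $10^{11}$~GeV, at $\lambda_3=0.25$,
\begin{equation}
\lambda_3'\ge0.25+0.06+0.165-1.85\times0.25-0.001>0,
\end{equation}
where $0.001$ allows for a negative $\lambda_{\phi H}\lambda_{\phi S}$. Hence $\lambda_3\ge0.25$ there. At higher scales $\lambda_3'\ge4\lambda_3^2-1.96\lambda_3+0.1>-0.15$ over an interval of length $0.118$, so $\lambda_3>0.23$.

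\emph{The Higgs coupling.} Below $10^{11}$~GeV we have $d'\ge0.125-d$ once $d$ is non-negative. Allowing for the initial threshold,
\begin{equation}
d\ge0.125\,(1-e^{-\tau})-0.0004 .
\end{equation}
Since $M_S\le3.96$~TeV, this gives $d>0.010$ at $10^{10}$~GeV and $d>0.012$ at $10^{11}$~GeV. Afterwards $d$ cannot return to $0.012$, where $d'\ge2(0.23)^2-2\times0.012>0$. Comparing with the bounds on $\lambda_\SM$, we find $\lambda_H>0$ at all scales up to $\MPl$.

\emph{The singlet couplings.} Let $p=\lambda_{\phi S}(M_S)\ge17M/x$. Then $T_y\le0.057p$ at all scales, and initially $\lambda_{\phi H}\ge-0.012p$. Eq.~\eqref{eq:rge} gives $\lambda_{\phi S}'\ge-2.05\lambda_{\phi S}-0.17p$, which implies $\lambda_{\phi S}>p/2$. Consequently $\lambda_\phi'\ge p^2/2-4T_y^2>0$, and $\lambda_\phi$ grows from its positive initial value.

If $\lambda_{\phi H}$ starts negative, it rises with slope at least $0.44p$. It becomes positive before $\tau=0.03$ and then stays positive. Until then $\lambda_H>0.04$, while
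\begin{equation}
\frac{\lambda_{\phi H}^2}{4\lambda_\phi}\lesssim\frac{\xi^2m_H^4}{2x^2M_{h_2}^2}<0.006 .
\end{equation}
The $h$--$\phi$ part of the potential is therefore positive in this interval too.

All remaining terms are non-negative, since $\lambda_3+\lambda_4>|\lambda_5|$. This establishes our second result: for every $M$ from 10 to 200~GeV, the couplings are perturbative and the quartic potential is positive in every field direction at all scales from $M_S$ to $\MPl$.

\subsection{Comparison with Doublet Exchange}

The tabulated benchmarks of Ref.~\cite{SA} annihilate mainly through doublet exchange. For a degenerate doublet without coannihilation, we can show that this mechanism needs much larger couplings when $10\le M/\GeV\le200$.

The largest eigenvalue $\hat G\ge G_1$ of $g^\dagger g$ obeys $\hat G'\ge5\hat G^2-2.1\hat G$. It has a Landau pole below $\MPl$ unless $G_1<1.15$. The second bound in Eq.~\eqref{eq:bounds}, with $z_1=20$, requires $b\ge8\times10^{-9}~\GeV^{-2}$. Eq.~\eqref{eq:b} then gives $M_S\le525$~GeV and $M^2/M_S^4\ge4.5\times10^{-7}~\GeV^{-2}$.

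For any $x$, Eqs.~\eqref{eq:xi} and \eqref{eq:hessian} imply $x^2\det\mathcal M^2/\mathcal M^2_{hh}\le M_S^4/2\pi^2$ at leading order. Eq.~\eqref{eq:dd} therefore gives $\sigma_{\rm det}\ge1.6\times10^{-44}\,\xi^2~\mathrm{cm}^2$. The LZ limit is below $3\times10^{-46}~\mathrm{cm}^2$ throughout this mass range, so $|\xi|<0.14$. By Eq.~\eqref{eq:xi} this means $\lambda_3>2$. Thus doublet exchange requires either a Yukawa Landau pole or a weak-scale quartic coupling larger than any that our solutions reach at $\MPl$.

\section{Conclusion}\label{sec:conc}

The minimal SI scotogenic model accommodates thermal Majorana DM at every mass from 10~GeV to 2~TeV under the LZ and MEG~II limits. Between 10 and 200~GeV it does so with a stable potential and perturbative couplings up to the Planck scale. A single value $\lambda_3\simeq0.26$ both keeps the Higgs--dilaton mixing regular and removes the SM instability.

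The solutions require the dilaton mass to lie 1--10\% above $2M$, a coincidence that the model does not explain. We claim Planck-scale validity only up to $M=200$~GeV and for the central SM inputs, and we have not classified all viable regions. The Planck-valid solutions predict a dilaton between 20 and 440~GeV, with mixing angle between 0.01 and 0.04, and a degenerate doublet between 0.8 and 4~TeV.

\end{document}
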